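# Length-spectrum rigidity for cubulations of arbitrary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beyrer and Fioravanti proved that an essential, hyperplane-essential cubulation of a hyperbolic group is determined by its $\ell^1$ length function, and by its boundary cross ratio. We prove length-spectrum rigidity for such cubulations of every group, and cross-ratio rigidity whenever the complexes are irreducible and the group is not virtually cyclic. Our general theorem also covers non-proper and non-cocompact actions, in any dimension, and weakens hyperplane-essentiality, so it is new even for free groups. The main step uses unitary representations to split the cross ratio according to the commensurability classes of hyperplane stabilisers.

## 1. Introduction

Let a group $G$ act by automorphisms on a CAT(0) cube complex $X$ with base vertex $o$. We allow variable edge lengths: each hyperplane has a positive weight, and $G$ preserves the weights. We call $X$ *unweighted* if all weights are $1$. Let $d$ be the weighted $\ell^1$ metric and $d_0$ the unweighted one. The *length function* is
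$$\ell_X(g)=\lim_{n\to\infty} d(o,g^no)/n .$$
It is determined by the function $g\mapsto\inf_x d(x,gx)$, so our rigidity results also hold for that definition.

The action is *essential* if every halfspace $h$ contains points of $Go$ arbitrarily $d_0$-far from its complement $h^*$. It is *hyperplane-essential* if each hyperplane stabiliser acts essentially on its hyperplane. A *cubulation* is a proper cocompact action. Every group with a cubulation has an essential, hyperplane-essential one [CS, HT].

### Previous results

Culler and Morgan [CM] proved that minimal semisimple actions on trees are determined by their length functions. For cube complexes with the $\ell^1$ metric, the best results I know are two theorems of Beyrer and Fioravanti. They show that the length function determines the action within each of the following classes.

* Essential, hyperplane-essential cubulations of a **hyperbolic** group [BF2, Corollary B]. This rests on an extension theorem for cross-ratio preserving boundary maps [BF2, Theorem C].
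* Minimal non-elementary actions on **irreducible** complexes that have **no free faces** and admit a proper cocompact action of some group [BF1, Theorem A]. A variant in [BF1] allows some free faces, but in general gives only an isometry between certain sets of vertices, which are not shown to be nonempty.

Charney and Margolis [ChM] treat two-dimensional right-angled Artin groups with the CAT(0) metric. For general actions with contracting elements, equal length functions are known to give a rough isometry between orbits [NW, WXY].

### New results

**Theorem A.** *Let $G$ be any group, and let $G\curvearrowright X$ and $G\curvearrowright Y$ be essential, hyperplane-essential cubulations. If $\ell_X=\ell_Y$, then there is a $G$-equivariant isometry $X\to Y$.*

*For unweighted complexes, the isometry can be taken to be a cubical isomorphism, provided that $X$ has no line factor or that neither action inverts a hyperplane.*

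The general theorem needs some definitions.

Two disjoint, non-complementary halfspaces are *strongly separated* if no halfspace is transverse to both. Write $h\ll k$ if $h$ and $k^*$ are strongly separated. A point of the Roller compactification $\overline X$ is *regular* if it lies in every term of a chain $h_0\gg h_1\gg\cdots$. These points form the set $\partial_{\rm reg}X$. An automorphism $g$ is *regular* if $gh\ll h$ for some $h$.

An action is *of general type* if it is essential, some element is regular, and no regular point has a finite orbit. It is *semisimple* if $X$ is a finite product, $G$ permutes the factors, and a finite-index subgroup preserving the factors acts on each factor in one of two ways: with general type, or as a nontrivial group of translations of a line.

Adapting a term of Guirardel [Gu], call a tuple of halfspaces $(h_1,\dots,h_n)$ *heavy* if
$$\sup_{g\in G}\ \min_i\ d_0(go,h_i^*)=\infty .$$
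Two subgroups are *commensurable* if their intersection has finite index in both. We call the action *taut* if it satisfies the following two conditions.

* **(T1)** It is essential, and every pair of transverse halfspaces is heavy.
* **(T2)** There are no halfspaces $h_1,h_2,h_3$ with commensurable stabilisers such that $(h_1,h_2,h_3)$, $(h_1,h_2^*,h_3^*)$, $(h_1^*,h_2,h_3^*)$ and $(h_1^*,h_2^*,h_3)$ are all heavy.

Halfspaces as in (T2) would be pairwise transverse, so (T2) is automatic in dimension at most $2$.

**Theorem B.** *The conclusions of Theorem A hold for any two taut semisimple actions of a group $G$ with $\ell_X=\ell_Y$.*

No properness, cocompactness, local finiteness, finite dimensionality or countability is assumed. Theorem A follows from Theorem B and the next proposition.

**Proposition 1.1.**

1. *Every essential, hyperplane-essential action is taut.*
2. *Suppose that $\dim X<\infty$ and that (T1) holds. If the action is proper and cocompact, or has no finite orbit in the visual boundary, then it is semisimple.*

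The regular boundary carries the cross ratio $\operatorname{cr}$ of [BFI, BF1], recalled in §2.

**Theorem C.** *Let $G\curvearrowright X$ and $G\curvearrowright Y$ be taut actions of general type on unweighted complexes. Let $\Omega\subseteq\partial_{\rm reg}X$ be nonempty and $G$-invariant. Then every equivariant injection $f\colon\Omega\to\partial_{\rm reg}Y$ preserving cross ratios of distinct points is induced by a unique equivariant cubical isomorphism $X\to Y$.*

For essential, hyperplane-essential cubulations of non-elementary hyperbolic groups, this is [BF2, Theorem C]. It also implies that the cross ratio on the contracting boundary of $G$ determines an irreducible taut cubulation (Corollary 7.1).

Finally, we describe what the length function determines without tautness. For a commensurability class $c$ of subgroups of $G$, let $\operatorname{cr}^c$ be the part of the cross ratio that counts only hyperplanes with stabiliser in $c$. The joint limit set $\Lambda$ of two actions, and its generic quadruples, are defined in §3.

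**Theorem D.** *For semisimple actions $G\curvearrowright X$ and $G\curvearrowright Y$ without line factors, the following are equivalent:*

1. *$\ell_X=\ell_Y$;*
2. *$\operatorname{cr}_X=\operatorname{cr}_Y$ on generic quadruples of $\Lambda$;*
3. *$\operatorname{cr}^c_X=\operatorname{cr}^c_Y$ on generic quadruples of $\Lambda$, for every $c$.*

*In this case the two actions have the same hyperplane stabilisers up to commensurability.*

The main new idea is the proof of (2)⇒(3). Averaging over Cantor sets turns the cross ratio into an inner product on an $\ell^2$ space of halfspaces. Equal cross ratios then give an intertwiner of permutation representations, and an intertwiner cannot mix commensurability classes.

### Scope and sharpness

Let $T$ be the standard Cayley tree of $F_2$.

* **Tautness is weaker than being essential and hyperplane-essential.** Equivariantly replace each vertex of $T$ by a square, attaching the four edges at its four corners. This cubulation is taut but not hyperplane-essential.
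* **(T1) cannot be weakened to essentiality.** Replace each edge of $T$ by a square attached at two opposite corners, as in [BF2, §5]. This action is essential and satisfies (T2). Its length function is $2\ell_T$, which is that of a subdivision of $T$.
* **(T2) cannot be dropped.** Equivariantly replace each vertex of $T$ by a $3$-cube, attaching the four edges at four vertices pairwise at distance $2$ (compare [BF1, Figure 1]). Then (T1) holds, and the length function is $3\ell_T$.
* **Semisimplicity cannot be dropped.** The group $BS(1,2)$ acts on its Bass–Serre tree and on a line with the same length function.
* **With line factors, the isometry need not preserve vertices.** Let $D_\infty$ act on the line by reflections at $0$ and $1$, or by reflections at $\frac12$ and $\frac32$.

Theorem B contains the rigidity theorems of [BF1] and [BF2] for cubulations. It does not contain all of [BF1, Theorem A], because that theorem allows non-cocompact actions in dimension at least $3$ without assuming (T2).

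## 2. Regular points and cross ratios

We use standard facts about halfspaces and the Roller compactification [Ro]. Let $\mathscr H(X)$ be the set of halfspaces, and let $\mu(h)=\mu(h^*)$ be the weight of the hyperplane bounding $h$. Write $G_h$ for the stabiliser of $h$.

We regard halfspaces both as sets of vertices and as clopen subsets of $\overline X$. Inclusion and disjointness mean the same in both senses. Let $h(x)\in\{0,1\}$ indicate whether $x\in h$. A point of $\overline X$ is a vertex exactly when only finitely many halfspaces contain it and omit $o$.

Heaviness does not depend on $o$. Both heaviness and general type are unchanged on passing to a finite-index subgroup.

**Lemma 2.1.** *In any CAT(0) cube complex $Z$ the following hold.*

1. *If $h'\subseteq h\ll k\subseteq k'$, then $h'\ll k'$.*
2. *A halfspace that meets two strongly separated halfspaces contains one of them.*
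3. *A chain $h_0\gg h_1\gg\cdots$ intersects in a single point of $\overline Z$. This point is not a vertex, and the $h_n$ form a neighbourhood basis for it.*
4. *Distinct regular points $x,y$ lie in strongly separated halfspaces. For $(x',y')$ near $(x,y)$ in $\overline Z^2$, the set $\{h: x',y'\in h,\ o\notin h\}$ is finite and independent of $(x',y')$.*

*Proof.* (1) A halfspace transverse to $h'$ and $k'$ is transverse to every halfspace between them.

(2) Let $h$ meet the strongly separated halfspaces $u$ and $v$. It is not transverse to both; say it is not transverse to $u$. As $h$ meets both $u$ and $u^*$, one of $h^*\cap u$ and $h^*\cap u^*$ is empty. So $h\supseteq u$ or $h\supseteq u^*\supseteq v$.

(3) The intersection is nonempty by compactness. It contains no vertex, since two vertices are separated by finitely many hyperplanes. Let $k$ be a halfspace. For large $n$, both $k$ and $k^*$ meet $h_n^*$. By (1), $k$ is transverse to at most one $h_n$. Hence $h_n\subseteq k$ or $h_n\subseteq k^*$ for large $n$, which proves the remaining claims.

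(4) Take $k$ with $x\in k$ and $y\in k^*$. By (1) and (3), there is $u\ll k$ containing $x$. Choose vertices $p\in u$ and $p'\in k^*$. For $x'\in u$ and $y'\in k^*$, part (2) shows that each halfspace in question separates $o$ from $p$ or from $p'$. There are finitely many such halfspaces, and each is clopen. ∎

If $gh\ll h$, the chains $(g^nh)$ and $(g^{-n}h^*)$ define distinct regular points $g^+$ and $g^-$, both fixed by $g$.

**Lemma 2.2.** *Let $g,t\in\operatorname{Aut}(Z)$.*

1. *If $g$ is regular and $U^\pm\ni g^\pm$ are halfspaces, then $g^n(U^-)^*\ll U^+$ for all large $n$. In particular $g^nx\to g^+$ for all $x\in\overline Z\setminus\{g^-\}$.*
2. *If halfspaces $U^\pm$ satisfy $g(U^-)^*\ll U^+$ and $tU^+\cap U^-=\emptyset$, then $gt$ is regular and $(gt)^-\in t^{-1}U^-$.*
3. *If $g$ is regular and $tg^+\ne g^-$, then $g^nt$ is regular for large $n$, and $(g^nt)^-\to t^{-1}g^-$.*

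*Proof.* For (1), let $gh\ll h$ and choose $m$ with $g^mh\subseteq U^+$ and $(U^-)^*\subseteq g^{-m}h$. Any $n>2m$ works.

For (2), note that $gtU^+\subseteq g(U^-)^*\ll U^+$, and that $(gt)^-\in(gt)^{-1}(U^+)^*\subseteq t^{-1}U^-$.

Part (3) follows by applying (1) and (2) to arbitrarily small $U^\pm\ni g^\pm$. ∎

Let $S\subseteq\mathscr H(X)$ be closed under complements. For $P,Q\subseteq\overline X$, let $W^S(P|Q)$ be the total weight of the halfspaces in $S$ that contain $P$ and are disjoint from $Q$. Put $(x\cdot y)^S=W^S(x,y|o)$. When the four products below are finite, define
$$
\begin{aligned}
\operatorname{cr}^S(x,y,z,w)&=(x\cdot z)^S-(x\cdot w)^S-(y\cdot z)^S+(y\cdot w)^S\\
&=\tfrac12\sum_{h\in S}\mu(h)\,(h(x)-h(y))\,(h(z)-h(w))\\
&=W^S(x,z|y,w)-W^S(x,w|y,z).
\end{aligned}
$$
We omit $S$ when $S=\mathscr H(X)$. We write a superscript $c$ when $S=\{h:G_h\in c\}$.

## 3. The joint limit set

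Throughout §§3–6, fix semisimple actions $G\curvearrowright X$ and $G\curvearrowright Y$. Write $X=X_0\times E$ and $Y=Y_0\times E'$, where $E$ and $E'$ collect the line factors. No action on a line is of general type, so $G$ preserves these splittings.

Let $Z_1,\dots,Z_q$ list the factors of $X_0$ together with those of $Y_0$. In §§3–5 we assume $q\geq1$, since otherwise $X_0$ and $Y_0$ are points. Choose a finite-index normal subgroup $G_0\le G$ that preserves all factors and acts on each line factor by translations.

The group $G$ acts by homeomorphisms on
$$R=\prod_{i=1}^q\partial_{\rm reg}Z_i\subseteq\overline{X_0}\times\overline{Y_0}.$$
Every halfspace of $X_0$ or $Y_0$ defines a clopen subset of $R$. Two points of $R$ are *apart* if they differ in every coordinate. A tuple is *generic* if its entries are pairwise apart.

From now on, $\operatorname{cr}_X$ and $\operatorname{cr}_Y$ denote the cross ratios computed in $X_0$ and $Y_0$. By Lemma 2.1(4), these and all their parts $\operatorname{cr}^c$ are finite and locally constant on the open set of generic quadruples.

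B. H. Neumann's lemma [Ne] says that no group is a finite union of cosets of infinite-index subgroups. Since regular points have infinite orbits, it gives:

**(N)** *For every finite set $F\subseteq\bigsqcup_i\partial_{\rm reg}Z_i$ there is $t\in G_0$ with $tF\cap F=\emptyset$. One can choose $t$ outside any finitely many given subgroups of infinite index.*

In finite dimension, versions of the next lemma appear in [CS, FLM].

**Lemma 3.1.** *Some $a\in G_0$ is regular on every $Z_i$ and acts nontrivially on every line factor.*

*Proof.* Suppose inductively that $a$ is regular on $Z_1,\dots,Z_{r-1}$. Let $b\in G_0$ be regular on $Z_r$, and put $N=r+2$.

Let $F$ consist of the points $a^\pm$ in each $Z_i$ with $i<r$, and the points $b^\pm$ in $Z_r$. Choose $f_1,\dots,f_N\in G_0$ successively, obtaining $f_j$ by applying (N) to $F\cup\bigcup_{k<j}(f_kF\cup f_k^{-1}F)$. For each $x\in F$, the points $f_jx$ are then pairwise distinct, and so are the points $f_j^{-1}x$.

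Choose halfspaces $U^\pm\ni b^\pm$ of $Z_r$ such that the $A_j=f_j^{-1}U^+$ are pairwise disjoint and the $B_k=f_k^{-1}U^-$ are pairwise strongly separated. Fix $m$ with $b^m(U^-)^*\ll U^+$.

Call $(j,k)$ *bad* if $b^mf_ka^+=f_ja^-$ in some $Z_i$ with $i<r$. There are at most $(r-1)N$ bad pairs. By Lemma 2.2(3), we can fix $n$ such that
$$g_{jk}=a^nf_j^{-1}b^mf_k$$
is regular on $Z_1,\dots,Z_{r-1}$ whenever $(j,k)$ is not bad.

By Lemma 2.1(2), each $a^nA_j$ meets at most one $B_k$ without containing it. Each $B_k$ is contained in at most one $a^nA_j$. So at most $2N$ pairs satisfy $a^nA_j\cap B_k\ne\emptyset$.

As $N^2>(r+1)N$, some pair that is not bad satisfies $a^nA_j\cap B_k=\emptyset$. By Lemma 2.2(2), $b^mf_ka^nf_j^{-1}$ is regular on $Z_r$. So is its conjugate $g_{jk}$. This completes the induction.

Now let $a$ be regular on all $Z_i$. By (N), some $t\in G_0$ acts nontrivially on every line factor and has $ta^+$ apart from $a^-$. For large $n$, the element $a^nt$ is as required. ∎

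Fix such an $a$. The *joint limit set* $\Lambda$ is the closure of $G_0a^+$ in $R$.

**Lemma 3.2.** *Every nonempty closed $G_0$-invariant subset of $R$ contains $\Lambda$. The set $\Lambda$ is independent of $a$ and is $G$-invariant, and $G_0a^-$ is a dense subset of it.*

*Proof.* Let $C$ be such a subset. By (N), it contains a point $x$ apart from both $a^+$ and $a^-$. Since $a^{\pm n}x\to a^\pm$, it contains $a^+$ and $a^-$. Thus $\Lambda$ is the smallest such subset, and $a^-\in\Lambda$. Now take $C=\overline{G_0a^-}$, and $C=g\Lambda$ for $g\in G$. ∎

Give $K=\{0,1\}^{\mathbb N}$ the uniform product probability measure. For a continuous map $\xi\colon K\to\Lambda$, let $\xi[h]$ be the measure of $\xi^{-1}(h)$. Let $\mathcal M$ be the set of continuous maps $\xi\colon K\to\Lambda$ whose $q$ coordinates are all injective and which satisfy
$$\sum_{h\not\ni o}\mu(h)\,\xi[h]^2<\infty \tag{3.1}$$
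in both $X_0$ and $Y_0$. Changing $o$ affects finitely many terms, so $\mathcal M$ is $G$-invariant.

**Lemma 3.3.** *Every nonempty open set $O\subseteq\Lambda$ contains the image of some $\xi\in\mathcal M$. In particular, $O$ contains a point apart from any finitely many given points of $R$.*

*Proof.* The set $O$ contains $b^+$ for some $G_0$-conjugate $b$ of $a$. Choose halfspaces $h_i$ of $Z_i$ with $bh_i\ll h_i$ and $\Lambda\cap\prod h_i\subseteq O$.

By (N), choose $t\in G_0$ with $tb^+$ apart from $b^+$ and $b^-$. After replacing $t$ by $b^mt$ for large $m$, we also have $tb^+\in\prod h_i$. Put $g_0=b^N$ and $g_1=tb^N$ with $N$ large. By Lemma 2.1, for every $i$ the halfspaces $g_0h_i$ and $g_1h_i$ are strongly separated, and both are $\ll h_i$.

For $\epsilon\in K$, put $w_n=g_{\epsilon_1}\cdots g_{\epsilon_n}$. The chains $(w_nh_i)_n$ define a point $\xi(\epsilon)\in R$. It equals $\lim w_nb^+$, so it lies in $\Lambda\cap\prod h_i\subseteq O$. The map $\xi$ is continuous by Lemma 2.1(3). Its coordinates are injective because $g_0h_i\cap g_1h_i=\emptyset$.

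It remains to check (3.1). Fix vertices $p_i\in h_i$. Suppose that the longest common prefix of $\epsilon$ and $\epsilon'$ has length $n$. By Lemma 2.1(2), a halfspace of $Z_i$ containing both $\xi(\epsilon)$ and $\xi(\epsilon')$ contains $w_ng_0p_i$ or $w_ng_1p_i$. Hence, in $Z_i$,
$$(\xi(\epsilon)\cdot\xi(\epsilon'))\le d(o,w_ng_0p_i)+d(o,w_ng_1p_i)\le C(n+1)$$
for a constant $C$. Such pairs $(\epsilon,\epsilon')$ have measure $2^{-n-1}$. Integrating over $K^2$ shows that every finite partial sum of (3.1) over halfspaces of $Z_i$ is at most $\sum_nC(n+1)2^{-n-1}<\infty$. ∎

**Lemma 3.4.** *A tuple $(h_1,\dots,h_n)$ of halfspaces of $X_0$ is heavy if and only if $h_1\cap\dots\cap h_n$ meets $\Lambda$. The same holds for $Y_0$.*

*Proof.* Suppose that the intersection meets $\Lambda$. Then it contains $b^+$ for some conjugate $b$ of $a$. Each $h_i$ contains a tail of the chain defining the relevant coordinate of $b^+$. So $d_0(b^mo,h_i^*)\to\infty$ for all $i$.

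Conversely, suppose that the tuple is heavy. Choose $n+1$ points of $\Lambda$ that are pairwise apart. By Lemma 2.1(4), only finitely many halfspaces omit $o$ and contain two of these points. By heaviness, there is $g\in G$ such that every $g^{-1}h_i^*$ omits $o$ and is farther from $o$ than all of those halfspaces. Each $g^{-1}h_i^*$ then contains at most one of the chosen points. So one of them lies in $g^{-1}(h_1\cap\dots\cap h_n)$, and $\Lambda$ is $G$-invariant. ∎

## 4. Splitting the cross ratio

We first recover cross ratios from lengths. For irreducible, locally finite, finite-dimensional complexes this was done in [BF1].

**Proposition 4.1.** *If $\ell_X=\ell_Y$, then $\operatorname{cr}_X=\operatorname{cr}_Y$ on generic quadruples of $\Lambda$.*

*Proof.* By density and local constancy, it suffices to treat generic quadruples $(x_1,x_2,y_1,y_2)$ with $x_i=s_ia^+$, $y_j=t_ja^-$ and $s_i,t_j\in G_0$. Put $g_{ij}=s_ia^nt_j^{-1}$. We claim that, for large $n$,
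$$\sum_{i,j}(-1)^{i+j}\ell_X(g_{ij})=-2\operatorname{cr}_X(x_1,x_2,y_1,y_2). \tag{4.1}$$
The same formula for $Y$ then proves the proposition. Lengths of elements of $G_0$ add over the factors, so we check (4.1) one factor at a time.

On a line factor, let $\varphi\colon G_0\to\mathbb R$ be the translation homomorphism. The length of $g_{ij}$ is $|\varphi(s_i)+n\varphi(a)-\varphi(t_j)|$. Since $\varphi(a)\neq0$, the alternating sum vanishes for large $n$.

On a factor $Z$ of general type, any regular $g$ satisfies
$$d(o,g^{k+1}o)-d(o,g^ko)=d(go,g^{-k}o)-d(o,g^{-k}o)=d(o,go)-2(go\cdot g^{-k}o).$$
Letting $k\to\infty$ gives $\ell_Z(g)=d(o,go)-2(go\cdot g^-)$.

By Lemma 2.2, $g_{ij}$ is regular for large $n$, with $g_{ij}o\to x_i$ and $g_{ij}^-\to y_j$. Lemma 2.1(4) therefore gives, for large $n$,
$$\ell_Z(g_{ij})=d(s_i^{-1}o,\ a^nt_j^{-1}o)-2(x_i\cdot y_j).$$
A hyperplane contributes to the alternating sum of the distances only if it separates $s_1^{-1}o$ from $s_2^{-1}o$, and also $a^nt_1^{-1}o$ from $a^nt_2^{-1}o$. Finitely many hyperplanes separate the first pair, and both points of the second pair converge to $a^+$. So no hyperplane contributes for large $n$. The remaining terms give (4.1). ∎

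The next proposition is the key step. Step 3 of its proof is Mackey's classical argument for the disjointness of quasi-regular representations [Ma].

**Proposition 4.2.** *If $\operatorname{cr}_X=\operatorname{cr}_Y$ on generic quadruples of $\Lambda$, then $\operatorname{cr}^c_X=\operatorname{cr}^c_Y$ on these quadruples, for every commensurability class $c$.*

*Proof.* Let $\mathcal H_X=\ell^2(\mathscr H(X_0),\mu/2)$. The normalised point masses $e_h$ form an orthonormal basis, and $ge_h=e_{gh}$. For $\xi,\eta\in\mathcal M$, define
$$v_X(\xi,\eta)(h)=\xi[h]-\eta[h].$$
This function changes sign under $h\mapsto h^*$, so (3.1) shows that it lies in $\mathcal H_X$. Also $gv_X(\xi,\eta)=v_X(g\xi,g\eta)$. Let $V_X$ be the closed span of these vectors. Define $\mathcal H_Y$, $v_Y$ and $V_Y$ in the same way.

*Step 1: inner products are averages of cross ratios.* Let $S$ be a set of halfspaces closed under complements, and let $P_S$ be the corresponding coordinate projection.

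A clopen null subset of $K$ is empty. So (3.1) implies that only countably many halfspaces omitting $o$ meet $\xi(K)$. By Tonelli's theorem and Cauchy–Schwarz,
$$\int_{K^2}(\xi(\epsilon)\cdot\eta(\epsilon'))^S=\sum_{h\in S,\ o\notin h}\mu(h)\,\xi[h]\,\eta[h]<\infty .$$
For $\xi_1,\dots,\xi_4\in\mathcal M$, almost every quadruple $(\xi_1(\epsilon_1),\dots,\xi_4(\epsilon_4))$ is generic, because the coordinates of each $\xi_i$ are injective. Expanding gives
$$\langle P_Sv_X(\xi_1,\xi_2),\,v_X(\xi_3,\xi_4)\rangle=\int_{K^4}\operatorname{cr}_X^S(\xi_1(\epsilon_1),\dots,\xi_4(\epsilon_4)), \tag{4.2}$$
and likewise for $Y$.

*Step 2: an intertwiner.* By (4.2) and the hypothesis, the families $v_X(\xi,\eta)$ and $v_Y(\xi,\eta)$ have the same inner products. So $v_X(\xi,\eta)\mapsto v_Y(\xi,\eta)$ extends to an equivariant linear isometry $V_X\to V_Y$. Extend it by zero on $V_X^\perp$. We obtain a bounded equivariant operator $J\colon\mathcal H_X\to\mathcal H_Y$ such that $J^*J$ is the identity on $V_X$.

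*Step 3: $J$ respects commensurability classes.* Suppose $\langle Je_h,e_k\rangle\ne0$. The vector $Je_h$ is fixed by $G_h$, so its coefficients are constant on the orbit $G_hk$. They are square-summable, so this orbit is finite. The same argument for $J^*e_k$ shows that the orbit $G_kh$ is finite. Hence $G_h$ and $G_k$ are commensurable. Writing $P_c$ for the projection onto the halfspaces with stabiliser in $c$, we conclude that $JP_c=P_cJ$.

*Step 4: conclusion.* For $v,v'\in V_X$,
$$\langle P_cJv,Jv'\rangle=\langle JP_cv,Jv'\rangle=\langle P_cv,J^*Jv'\rangle=\langle P_cv,v'\rangle. \tag{4.3}$$
Let $(x_1,\dots,x_4)$ be a generic quadruple of $\Lambda$. Choose open neighbourhoods $O_i\ni x_i$ such that $\operatorname{cr}^c_X$ and $\operatorname{cr}^c_Y$ are defined and constant on $\prod O_i$. By Lemma 3.3, choose $\xi_i\in\mathcal M$ with image in $O_i$. Then (4.2) and (4.3) say that the two constants are equal. ∎

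**Proof of Theorem D.** Propositions 4.1 and 4.2 give (1)⇒(2)⇒(3). Summing over $c$ gives (3)⇒(2).

Assume (2) and fix $\xi\in\mathcal M$. The function $u(h)=\xi[h]-h(o)$ lies in $\mathcal H_X$. The vector $v_X(\xi,g\xi)$ is the sum of $u-gu$ and the function $h\mapsto h(o)-h(go)$, whose squared norm is $d(o,go)$. Hence
$$\ell_X(g)=\lim_n\|v_X(\xi,g^n\xi)\|^2/n.$$
The same holds for $Y$, so (4.2) gives (1).

Finally, let $h$ be a halfspace of $X$, and let $c$ be the class of $G_h$. By essentiality and Lemmas 3.3 and 3.4, there are $\xi,\eta\in\mathcal M$ with images in $h$ and $h^*$ respectively. Then $P_cv_X(\xi,\eta)\ne0$, so $P_cv_Y(\xi,\eta)\neq0$ by (4.3). Thus $Y$ has a halfspace with stabiliser in $c$. The converse is symmetric. ∎

## 5. Reconstructing the complex

In this section both actions are taut. The *trace* of a halfspace $h$ of $X_0$ or $Y_0$ is $h\cap\Lambda$. By essentiality and Lemma 3.4, it is a nonempty proper clopen subset of $\Lambda$.

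For any such subset $A$, put $A^*=\Lambda\setminus A$. Only finitely many halfspaces have trace $A$. Indeed, choose a generic quadruple with $x,y\in A$ and $z,w\in A^*$. By Lemma 2.1(4), only finitely many halfspaces contain $x,y$ and omit $z,w$.

Let $\lambda_X^c(A)$ be the total weight of the halfspaces of $X_0$ with trace $A$ and stabiliser in $c$. The next formula is a version of the isolation index of Bandelt and Dress [BD]. The minimising argument follows [BF2, §4.3].

**Lemma 5.1.** *We have*
$$\lambda^c_X(A)=\min\ \max\{0,\ \operatorname{cr}^c_X(x,z,y,w),\ \operatorname{cr}^c_X(x,w,y,z)\},$$
*where the minimum is over generic quadruples with $x,y\in A$ and $z,w\in A^*$.*

*Proof.* All halfspaces in this proof have stabiliser in $c$, and we write $W=W^c$. By (T2) and Lemma 3.4, every generic quadruple of $\Lambda$ satisfies
$$\min\{W(x,y|z,w),\ W(x,z|y,w),\ W(x,w|y,z)\}=0. \tag{5.1}$$
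The maximum in the statement equals $W(x,y|z,w)$ minus the left side of (5.1). So it equals $W(x,y|z,w)$, which is at least $\lambda_X^c(A)$. We must find a quadruple that gives equality.

There are finite sets $P\subseteq A$ and $Q\subseteq A^*$, each with at least two points, such that $P\cup Q$ is generic and every halfspace containing $P$ and disjoint from $Q$ has trace $A$. To find them, start with two points on each side. Finitely many halfspaces $h$ contain the first pair and omit the second. For each such $h$ with trace different from $A$, use Lemma 3.3 to add a point of the nonempty open set $(h\cap\Lambda)\triangle A$, apart from all earlier points.

Choose distinct $x,y\in P$ and distinct $z,w\in Q$ minimising $W(x,y|z,w)$. Suppose that some halfspace $h$ counted by $W(x,y|z,w)$ has trace different from $A$. Then $h$ contains a point of $Q$ or omits a point of $P$. By symmetry, assume that it contains $u\in Q$.

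We have $W(x,y|z,u)\ge W(x,y|z,w)$, and $h$ is counted only on the right. So some $h'$ is counted only on the left. It contains $x,y,w$ and omits $z,u$. Likewise, some $h''$ contains $x,y,z$ and omits $w,u$.

Now $h$, $h'$ and $h''$ show that $W(y,u|z,w)$, $W(y,w|z,u)$ and $W(y,z|w,u)$ are all positive. This contradicts (5.1). ∎

**Proposition 5.2.** *If $\operatorname{cr}_X=\operatorname{cr}_Y$ on generic quadruples of $\Lambda$, then there is an equivariant isometry $F\colon X_0\to Y_0$. In the unweighted case, $F$ is a cubical isomorphism, and it is the only one that preserves traces of halfspaces.*

*Proof.* By Proposition 4.2 and Lemma 5.1, $\lambda_X^c=\lambda_Y^c$ for all $c$. So $X_0$ and $Y_0$ have the same set $\mathcal A$ of traces, and each $A\in\mathcal A$ has the same total weight $\lambda(A)=\sum_c\lambda^c(A)$ in both. We describe $X_0$ in terms of $(\mathcal A,\lambda)$; compare [BF2, §4.5].

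By (T1) and Lemma 3.4, all four quadrants of a transverse pair of halfspaces meet $\Lambda$. This has two consequences.

(i) *The halfspaces with trace $A$ form a finite chain $h_1\supsetneq\dots\supsetneq h_n$.* Indeed, two of them are not transverse, they intersect, and their complements intersect.

(ii) *If $h,k$ have disjoint traces $A,B$ with $B\ne A^*$, then $h\cap k=\emptyset$.* Indeed, they are not transverse, and the other three quadrants meet $\Lambda$.

Fix a generic triple in $\Lambda$. Its median in $\overline{X_0}$ lies in exactly those halfspaces that contain at least two of the three points. By Lemma 2.1(4), this median is a vertex $p$.

We use the standard halfspace coordinates. The points of $X_0$, including points inside cubes, correspond to the functions $\theta\colon\mathscr H(X_0)\to[0,\infty)$ such that:

* $\theta(h)+\theta(h^*)=\mu(h)$;
* $\theta(h)\theta(k)=0$ whenever $h\cap k=\emptyset$ and $k\ne h^*$;
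* $\theta(h)=\mu(h)h(p)$ for all but finitely many $h$.

The hyperplanes with $0<\theta(h)<\mu(h)$ are those of the smallest cube containing the point. The distance is $\frac12\sum_h|\theta(h)-\theta'(h)|$.

Put $\Theta(A)=\sum_{h\cap\Lambda=A}\theta(h)$. Let $\Theta_0(A)$ equal $\lambda(A)$ if $A$ contains at least two points of our triple, and $0$ otherwise. Using (ii), we find that:

* $\Theta(A)+\Theta(A^*)=\lambda(A)$;
* $\Theta(A)\Theta(B)=0$ whenever $A\cap B=\emptyset$ and $B\neq A^*$;
* $\Theta(A)=\Theta_0(A)$ for all but finitely many $A$.

Let $M$ be the space of all functions $\Theta\colon\mathcal A\to[0,\infty)$ with these three properties, with the distance $\frac12\sum_A|\Theta(A)-\Theta'(A)|$.

On a chain as in (i), $\theta(h_j)>0$ forces $\theta(h_i)=\mu(h_i)$ for all $i<j$. Therefore
$$\theta(h_j)=\min\Big\{\mu(h_j),\ \max\Big\{0,\ \Theta(A)-\sum_{i<j}\mu(h_i)\Big\}\Big\}. \tag{5.2}$$
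Conversely, for any $\Theta\in M$, formula (5.2) defines a function $\theta$ with the three required properties. Here one uses that the chain of $A^*$ is $h_n^*\supsetneq\dots\supsetneq h_1^*$, and that disjoint halfspaces have disjoint traces.

The right side of (5.2) is nondecreasing in $\Theta(A)$. So $\sum_j|\theta(h_j)-\theta'(h_j)|=|\Theta(A)-\Theta'(A)|$. Thus $\theta\mapsto\Theta$ is a bijective isometry $X_0\to M$. It is equivariant for the natural action of $G$ on functions on $\mathcal A$. The same construction gives an equivariant isometry $Y_0\to M$, and hence $F$.

In the unweighted case, vertices correspond to integer-valued $\Theta$. So $F$ is a cubical isomorphism, and it takes the $j$-th halfspace with trace $A$ to the $j$-th halfspace with trace $A$. By (i), any trace-preserving isomorphism must do the same. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** By Propositions 4.1 and 5.2, $X_0$ and $Y_0$ are equivariantly isometric, and they are equivariantly isomorphic in the unweighted case. Subtracting their length functions gives $\ell_E=\ell_{E'}$. It remains to compare $E$ and $E'$.

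Orient the line factors $L_j$ of $E$, and let $\varphi_j\colon G_0\to\mathbb R$ be their translation homomorphisms. Each has infinite cyclic image.

The $\varphi_j$ are pairwise non-proportional. Otherwise, after reorienting, some $\varphi_i$ is a positive multiple of some $\varphi_j$ with $j\ne i$. A positive half-line of $L_i$ and a negative half-line of $L_j$ then give a transverse pair that is not heavy, contrary to (T1). Define $L'_j$ and $\varphi_j'$ similarly for $E'$.

The quotient of $G_0$ by the common kernel of all the $\varphi_j$ and $\varphi'_j$ is free abelian of finite rank. Extend these homomorphisms to linear forms on its tensor product with $\mathbb R$. The identity $\sum|\varphi_j|=\sum|\varphi'_j|$ extends by homogeneity and continuity.

The function $\sum|\varphi_j|$ fails to be differentiable exactly on the union of the distinct hyperplanes $\ker\varphi_j$. Across a general point of $\ker\varphi_j$, its differential jumps by $\pm2\varphi_j$. Hence, after reindexing and reorienting, $\varphi_j=\varphi_j'$ for all $j$.

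If $g\in G$ takes $L_i$ to $L_j$, then $\varphi_j(g\gamma g^{-1})=\pm\varphi_i(\gamma)$ for $\gamma\in G_0$, where the sign records the effect on orientation. So $G$ permutes the oriented line factors of $E$ and $E'$ in the same way. Identifying both spaces with $\mathbb R^m$, we get two affine actions that have the same linear part and agree on $G_0$.

Consequently $G$ acts on the affine space of translations $\tau\colon E\to E'$ by $\tau\mapsto g\tau g^{-1}$, and $G_0$ acts trivially. The barycentre of an orbit is an equivariant isometry $\tau=\prod_j\tau_j$, with $\tau_j\colon L_j\to L_j'$.

Suppose finally that the complexes are unweighted and that neither action inverts a hyperplane. Choose one line $L_j$ in each $G$-orbit of line factors.

* If its stabiliser contains an element acting as a reflection, the centre of that reflection is a vertex in both $L_j$ and $L'_j$. So $\tau_j$ preserves vertices.
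* Otherwise its stabiliser acts on $L_j$ and $L'_j$ by the same translations. We may then replace $\tau_j$ by any translation that preserves vertices.

Extending equivariantly gives a cubical isomorphism $E\to E'$. ∎

**Proof of Theorem C.** Here $R=\partial_{\rm reg}X\times\partial_{\rm reg}Y$. Let $C$ be the closure in $R$ of the graph of $f$. By local constancy, $\operatorname{cr}_X=\operatorname{cr}_Y$ on generic quadruples of $C$. By Lemma 3.2, $\Lambda\subseteq C$.

Proposition 5.2 gives an equivariant trace-preserving isomorphism $F\colon X\to Y$. Preserving traces means exactly that $F(y_1)=y_2$ for all $(y_1,y_2)\in\Lambda$. By continuity, any isomorphism inducing $f$ has this property. This proves uniqueness.

It remains to show that $F$ induces $f$. Let $x\in\Omega$, put $x'=F^{-1}f(x)$, and suppose $x\ne x'$. Choose strongly separated halfspaces $u\ni x$ and $v\ni x'$. By Lemmas 3.3 and 3.4, there is a generic triple $y,z,w\in\Lambda$ with $z\in u$ and $w\in v$, whose $X$-coordinates differ from $x$ and $x'$.

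These three points form a generic quadruple with $(x,f(x))$. So
$$\operatorname{cr}_X(x,y,z,w)=\operatorname{cr}_Y(f(x),y,z,w)=\operatorname{cr}_X(x',y,z,w).$$
Subtracting gives
$$0=\operatorname{cr}_X(x,x',z,w)=W(x,z|x',w)-W(x,w|x',z).$$
The first term on the right is at least $\mu(u)>0$. The second is zero by Lemma 2.1(2). This is a contradiction. ∎

## 7. Checking the hypotheses

**Proof of Proposition 1.1(1).** Let $h$ and $k$ be transverse. The carrier of the hyperplane of $h$ is convex and meets $k^*$. So distances from its points to $k^*$ can be measured inside it. The group $G_h$ has index at most $2$ in the hyperplane stabiliser. Hyperplane-essentiality therefore gives
$$\sup_{g\in G_h}d_0(gp,k^*)=\infty \tag{7.1}$$
for one vertex $p$, and hence for every vertex $p$.

By essentiality, we can take $p\in Go$ arbitrarily far from $h^*$. Since $G_h$ preserves the distance to $h^*$, (7.1) shows that $(h,k)$ is heavy. This is (T1).

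Equation (7.1) also shows that the orbit $G_hk$ is infinite. So transverse halfspaces never have commensurable stabilisers, and (T2) follows. ∎

For the second part we use the following results of Caprace and Sageev [CS, §1.2 and §2.5] on finite-dimensional CAT(0) cube complexes.

* Such a complex is a finite product of irreducible factors, which automorphisms permute. A partition of the hyperplanes into two nonempty mutually transverse sets gives a nontrivial product decomposition.
* Suppose that a group acts essentially on an unbounded irreducible complex, with no fixed point in the visual boundary. Then there are halfspaces $k\ll h$ (Irreducibility Criterion). For any $k\subseteq h$, some element $g$ satisfies $gh\subsetneq k$ (Double Skewering Lemma). For any $h$, some element $g$ satisfies $gh\subsetneq h^*$ (Flipping Lemma).

**Proof of Proposition 1.1(2).** Let $Z$ be an irreducible factor of $X$, and let $\Gamma\le G$ be a finite-index subgroup preserving all factors. The action $\Gamma\curvearrowright Z$ satisfies (T1).

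Suppose first that $\Gamma$ has no finite orbit in the visual boundary $\partial_\infty Z$. The Irreducibility Criterion and the Double Skewering Lemma give a regular element. The Flipping Lemma applies to every finite-index subgroup of $\Gamma$, so no such subgroup fixes a point of $\overline Z$. Hence the action on $Z$ is of general type. Since $\partial_\infty Z\subseteq\partial_\infty X$, this settles the case where $G$ has no finite orbit in $\partial_\infty X$.

In the remaining case, $G$ acts properly and cocompactly on $X$ and, after shrinking $\Gamma$, the group $\Gamma$ fixes a point of $\partial_\infty Z$. We show that $Z$ is a line. By essentiality, a finite-index subgroup then acts on it as a nontrivial group of translations.

*Step 1: a central element.* This argument is standard; compare [AB]. Let $r$ be a CAT(0) ray towards the fixed point, lying in a copy of $Z$ in $X$. Choose $g_n\in\Gamma$ with $d(g_no,r(n))$ bounded.

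For each $s$ in a finite generating set of $\Gamma$, the distances $d(r(n),sr(n))$ are bounded. By properness, we can pass to a subsequence along which every $g_n^{-1}sg_n$ is constant. Then $\zeta=g_ng_m^{-1}$ is central in $\Gamma$. It acts nontrivially on $Z$ when $n$ is large compared with $m$. By cocompactness, there is $D$ with $d_0(p,\zeta p)\le D$ for all vertices $p\in Z$.

*Step 2: $\zeta$ shifts every halfspace.* Let $h$ be a halfspace of $Z$. Every point of $\zeta h$ is within $D$ of $h$, so $(\zeta h,h^*)$ is not heavy. By (T1), $h$ and $\zeta h$ are not transverse. By essentiality, $h\cap\zeta h$ and $h^*\cap\zeta h^*$ are nonempty. So $h$ and $\zeta h$ are equal or nested.

Call $h$ *positive* if $\zeta h\subsetneq h$. In that case
$$\beta_h(p)=\max\{n\in\mathbb Z:p\in\zeta^nh\}$$
is defined for every vertex $p$, and $\beta_h(\zeta p)=\beta_h(p)+1$. So every $\langle\zeta\rangle$-orbit of vertices meets both $h$ and $h^*$. Hence every $\zeta$-invariant halfspace is transverse to every positive halfspace.

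Positive halfspaces exist, because $\zeta$ acts nontrivially. By irreducibility, every hyperplane of $Z$ therefore has a positive side.

*Step 3: the positive halfspaces form a chain.* Two positive halfspaces intersect, and so do their complements, as one sees from the points $\zeta^{\pm n}o$. So they are nested or transverse.

Each $\langle\zeta\rangle$-orbit of positive halfspaces has a member separating $o$ from $\zeta o$. So there are finitely many such orbits, and a finite-index subgroup $\Gamma'\le\Gamma$ preserves each of them. For positive $h$, define a homomorphism $\chi_h\colon\Gamma'\to\mathbb Z$ by $gh=\zeta^{\chi_h(g)}h$. Then
$$\beta_h(go)=\beta_h(o)+\chi_h(g).$$
If $h\subseteq k$ are positive, then $\beta_h\le\beta_k$. The homomorphism $\chi_h-\chi_k$ is then bounded above, hence zero. By irreducibility, all the $\chi_h$ coincide.

Let $h$ and $k$ be any positive halfspaces. We now know that $\beta_h-\beta_k$ is constant on $\Gamma'o$. Since $\beta_k<0$ on $k^*$, the function $\beta_h$ is bounded above on $\Gamma'o\cap k^*$. For $p\in h$ we have $\zeta^{-\beta_h(p)-1}p\in h^*$, so
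$$d_0(p,h^*)\le D(\beta_h(p)+1).$$
Thus $(h,k^*)$ is not heavy. By (T1), $h$ and $k$ are not transverse.

The positive halfspaces therefore form a chain, which $\zeta$ shifts. So $Z$ is a line. ∎

Theorem A now follows from Proposition 1.1 and Theorem B.

In [BF2, §5.1], each essential irreducible cubulation of a group $G$ that is not virtually cyclic is assigned an invariant cross ratio on the contracting (Morse) boundary $\partial_cG$. The next corollary removes the assumption of no free faces from [BF2, Corollary E].

**Corollary 7.1.** *Let $G$ be a group that is not virtually cyclic. Let $G\curvearrowright X$ and $G\curvearrowright Y$ be taut cubulations on irreducible unweighted complexes, for example essential, hyperplane-essential ones. If they induce the same cross ratio on $\partial_cG$, then $X$ and $Y$ are equivariantly isomorphic.*

*Proof.* Neither complex is a point or a line, so both actions are of general type by Proposition 1.1. Using only essentiality and irreducibility of the two cubulations, the proof of [BF2, Corollary E] produces an equivariant cross-ratio preserving bijection between nonempty invariant subsets of $\partial_{\rm reg}X$ and $\partial_{\rm reg}Y$. Apply Theorem C to this bijection. ∎
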